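\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{A short proof of the large population limit\\
for SIS epidemics on dense and sparse random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delmas, Frasca, Garin, Tran, Velleret and Zitt proved that a stochastic SIS
epidemic on a large inhomogeneous random graph follows an
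integro-differential equation, provided that the infection rate per edge
vanishes on average. We give a short proof of their theorem under the same
hypotheses. We match the population with an i.i.d.\ sample of the limit,
drive matched individuals by the same Poisson measures, and bound the
proportion of pairs that disagree by Gr\"onwall's lemma. The random graph is
handled by one variance estimate.
\end{abstract}

\section{Introduction}

In the SIS model of \cite{DFG}, each of $n$ individuals carries a feature
$x_i$ in a Polish space $\X$, and alternates between being susceptible and
being infected. Two individuals $i$ and $j$ are linked, once and for all,
with probability $w_E^{(n)}(x_i,x_j)$. A link carries the disease from $j$ to
$i$ at rate $w_I^{(n)}(x_i,x_j)$, and $i$ recovers at rate
$\gamma^{(n)}(x_i)$. The main theorem of \cite{DFG} says that, as
$n\to\infty$, the infected fraction among individuals of feature $x$ is
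described by the solution of:
\begin{equation}\label{eq:u}
\partial_t u(t,x)=(1-u(t,x))\int_\X w(x,y)\,u(t,y)\,\mu(dy)-\gamma(x)\,u(t,x),
\qquad u(0,\cdot)=u_0,
\end{equation}
where $\mu$ is the limiting distribution of the features. Its hypotheses,
stated in full in Section~\ref{sec:result}, are of three kinds.
\begin{enumerate}[a)]
\item \textbf{Initial data.} Their empirical measure converges weakly. No
independence is required.
\item \textbf{Parameters.} The functions $n\,w_E^{(n)}w_I^{(n)}$ and
$\gamma^{(n)}$ have bounded uniform limits $w$ and $\gamma$, which need only
be continuous almost everywhere.
\item \textbf{Infection rate.} The mean of $w_I^{(n)}\wedge1$ over all pairs
tends to $0$. Thus degrees may diverge arbitrarily slowly, and some edges may
carry arbitrarily large rates.
\end{enumerate}

We prove this theorem by comparing the epidemic directly with independent
individuals who feel the limiting force of infection. Two observations make
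the comparison work in this generality. First, after a relabelling, the
initial data are close on average to an i.i.d.\ sample. The comparison
population can therefore be taken exactly i.i.d., and no regularity of $u$ in
$x$ is ever needed. Second, the discrepancy between two matched individuals
is at most $1$. Unbounded degrees therefore add an error term to Gr\"onwall's
inequality, but do not affect its constant; see~\eqref{eq:key}.

\paragraph{Related work.}
Equation~\eqref{eq:u} is due to Delmas, Dronnier and Zitt \cite{DDZ}. It was
obtained as a limit in \cite{KHT}, for features in $[0,1]$, rates that do not
depend on the features, and degrees growing faster than $\log n$. The proof
of the general case in \cite{DFG} establishes tightness of the measure-valued
processes, identifies their limit points on the complete graph by
martingales, and proves uniqueness for a measure-valued equation. It passes
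to random graphs through a coupling with resampled edges, whose errors are
dominated by branching processes.

Coupling with independent copies of the limit is the classical method of
McKean and Sznitman \cite{Sz}. It was applied to diffusions on random graphs
in \cite{BBW,BCW}. Two of its uses for jump processes are the closest to
ours. Horv\'ath and Keliger \cite{HK} compare a Markov process on a fixed
weighted graph with independent vertices driven by the same Poisson measures.
Their constants depend on the maximal weighted degree, which need not stay
bounded here. Pang, Pardoux and Velleret \cite{PPV} study a non-Markovian SIR
model, without reinfection, on the graphs of \cite{DFG}. They use individuals
driven by the limiting force of infection together with variance estimates,
and they treat non-i.i.d.\ data through a separate convergence result for
kernels on Polish spaces. We use an optimal matching for that purpose. This
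device is familiar from the study of chaotic sequences of measures, see for
instance \cite{HM}. For error bounds in more special settings, see \cite{Ke}
on quasi-random graphs and \cite{DK} on block models with polynomially
growing degrees.

\paragraph{Outline.}
Section~\ref{sec:model} gives the model and the theorem.
Section~\ref{sec:proof} contains the whole proof, and
Section~\ref{sec:summary} comments on it.

\section{The model and its limit}\label{sec:model}

\subsection{Notation}

Let $(\X,\mathrm d)$ be a complete separable metric space. We code the states
$S$ and $I$ by $0$ and $1$, and equip $\Y=\X\times\{0,1\}$ with the metric:
\[
\rho\big((x,e),(x',e')\big)=\big(\mathrm d(x,x')+|e-e'|\big)\wedge1 .
\]
Let $\cM_1$ be the space of probability measures on $\Y$, with the weak
topology. The Wasserstein distance $W(\nu,\nu')\le1$ is the infimum of
$\E[\rho(Z,Z')]$ over all couplings of $Z\sim\nu$ and $Z'\sim\nu'$. Sums over
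$i$ or $j$ run from $1$ to $n$, and all given functions are measurable. We
use the following textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:W} The distance $W$ induces the weak topology on $\cM_1$
\cite[Theorem 7.12]{Vi}.
\item\label{F:B} By Birkhoff's theorem on doubly stochastic matrices
\cite[Introduction]{Vi}, for points $z_i,z_i'$ of $\Y$:
\[
W\Big(\frac1n\sum_i\delta_{z_i},\frac1n\sum_i\delta_{z'_i}\Big)
=\min_{\sigma}\frac1n\sum_i\rho(z_{\sigma(i)},z'_i),
\]
where $\sigma$ ranges over the permutations of $\{1,\dots,n\}$.
\item\label{F:V} The empirical measures of an i.i.d.\ sequence in $\Y$
converge weakly to the common law, almost surely \cite[Theorem 11.4.1]{Du}.
\item\label{F:M} If $\xi_n\to\xi$ in distribution in a metric space, and if a
bounded measurable function $f$ is a.s.\ continuous at $\xi$, then
$\E[f(\xi_n)]\to\E[f(\xi)]$ \cite[Theorem 2.7]{Bi}.
\end{enumerate}

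\subsection{The epidemic on a random graph}\label{sec:IBM}

For each $n$, fix a symmetric function $w_E^{(n)}\colon\X^2\to[0,1]$ and two
functions $w_I^{(n)}\colon\X^2\to\R_+$ and $\gamma^{(n)}\colon\X\to\R_+$. The
initial data are random points $z_i=(x_i,E^i_0)$ of $\Y$, for $1\le i\le n$.
Their joint law is arbitrary, and their dependence on $n$ is left implicit.

Given the initial data, each edge $\{i,j\}$ is present with probability
$w_E^{(n)}(x_i,x_j)$, independently of the others; we then write $i\sim j$.
Given the initial data and the graph, $(E^1_t,\dots,E^n_t)_{t\ge0}$ is the
right-continuous Markov chain on $\{0,1\}^n$ whose $i$-th coordinate jumps:
\[
0\to1\ \text{ at rate }\sum_{j:\,j\sim i}w_I^{(n)}(x_i,x_j)\,E^j_t,
\qquad
1\to0\ \text{ at rate }\gamma^{(n)}(x_i).
\]
The object of study is the empirical measure:
\[
\eta^{(n)}_t=\frac1n\sum_i\delta_{(x_i,E^i_t)} .
\]

\subsection{Convergence in large population}\label{sec:result}

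Fix a probability measure $\mu$ on $\X$ and a function
$u_0\colon\X\to[0,1]$. Set $w^{(n)}=n\,w_E^{(n)}w_I^{(n)}$ and:
\[
\eta_0(dx,de)=\mu(dx)\big((1-u_0(x))\,\delta_0(de)+u_0(x)\,\delta_1(de)\big).
\]

\begin{hyp}[Initial data and parameters]\label{hyp:1}
As $n\to\infty$:
\begin{enumerate}[(i)]
\item $\eta_0^{(n)}\to\eta_0$ in probability in $\cM_1$;
\item $w^{(n)}\to w$ uniformly, where $w$ is bounded and
$\mu^{\otimes2}$-a.e.\ continuous;
\item $\gamma^{(n)}\to\gamma$ uniformly, where $\gamma$ is bounded and
$\mu$-a.e.\ continuous.
\end{enumerate}
\end{hyp}

\begin{hyp}[Vanishing infection rate]\label{hyp:2}
As $n\to\infty$:
\[
\cI_n:=\frac1{n^2}\sum_{i,j}\E\big[w_I^{(n)}(x_i,x_j)\wedge1\big]
\longrightarrow0 .
\]
\end{hyp}

As in \cite{DDZ,DFG}, we read \eqref{eq:u} as a differential equation in the
Banach space $\mathcal L^\infty$ of bounded measurable functions on $\X$,
with the supremum norm.

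\begin{theo}[Large population limit, {\cite[Theorem 2.7]{DFG}}]\label{th:main}
Suppose that Assumptions~\ref{hyp:1} and~\ref{hyp:2} hold. Then \eqref{eq:u}
has a unique solution $u$ on $\R_+$, and $0\le u\le1$. The path:
\[
\eta_t(dx,de)=\mu(dx)\big((1-u(t,x))\,\delta_0(de)+u(t,x)\,\delta_1(de)\big)
\]
is continuous in $\cM_1$, and for every $T\ge0$:
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\E\Big[\sup_{t\le T}W\big(\eta^{(n)}_t,\eta_t\big)\Big]=0 .
\end{equation}
In particular, $\eta^{(n)}\to\eta$ in probability in the Skorokhod space
$\mathcal D(\R_+,\cM_1)$.
\end{theo}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Section~\ref{sec:construction} builds the epidemic together with an i.i.d.\
reference population. Section~\ref{sec:reference} shows that the reference
population converges to $\eta$, and Section~\ref{sec:comparison} that the two
populations stay close. The assertions on $u$ are standard. We use them from
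the start, and prove them independently in Section~\ref{sec:ode}.

By Assumption~\ref{hyp:1}, some constant $C$ bounds $w$, $\gamma$, $w^{(n)}$
and $\gamma^{(n)}$ for all large $n$. We consider only such $n$, with
$n\ge2$. The limiting force of infection is:
\[
\lambda(t,x)=\int_\X w(x,y)\,u(t,y)\,\mu(dy)\in[0,C].
\]

\subsection{Construction of the coupling}\label{sec:construction}

Take the following variables, independent of each other and of the initial
data: points $\bar z_i=(\bar x_i,\bar E^i_0)$ with law $\eta_0$, for $i\ge1$;
Poisson measures $Q_i$ and $R_i$ on $\R_+^2$ with Lebesgue intensity, for
$i\ge1$; and uniform variables $V_{ij}=V_{ji}$ on $[0,1]$, for
$1\le i\le j$.

\paragraph{The reference population.}
The process $\bar E^i$ starts from $\bar E^i_0$ and obeys two rules:
\begin{itemize}
\item at an atom $(s,v)$ of $Q_i$, it is set to $1$ if
$v\le\lambda(s,\bar x_i)$;
\item at an atom $(s,v)$ of $R_i$, it is set to $0$ if
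$v\le\gamma(\bar x_i)$.
\end{itemize}
We call such atoms \emph{accepted}, whether or not the state changes. The
pairs $(\bar x_i,\bar E^i)_{i\ge1}$ are i.i.d. We set
$\bar\eta^{(n)}_t=\frac1n\sum_i\delta_{(\bar x_i,\bar E^i_t)}$.

\paragraph{Matching of the initial data.}
Relabel $z_1,\dots,z_n$ by the lexicographically first permutation that
attains the minimum in \ref{F:B} for $z'_i=\bar z_i$. From now on, therefore:
\begin{equation}\label{eq:match}
\frac1n\sum_i\rho(z_i,\bar z_i)=W\big(\eta_0^{(n)},\bar\eta_0^{(n)}\big).
\end{equation}
This changes neither $\eta_0^{(n)}$ nor $\cI_n$. The $\bar z_i$ keep their
labels.

\paragraph{The graph and the epidemic.}
After relabelling, declare $i\sim j$ if $V_{ij}\le w_E^{(n)}(x_i,x_j)$, and
set:
\[
a_{ij}=\mathbf 1_{\{i\sim j\}}\,w_I^{(n)}(x_i,x_j),
\qquad
\Lambda^i_s=\sum_ja_{ij}E^j_s .
\]
The process $E^i$ starts from $E^i_0$ and obeys the two rules above, with the
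same $Q_i$ and $R_i$, but with the thresholds $\Lambda^i_{s-}$ and
$\gamma^{(n)}(x_i)$. Only finitely many atoms can be accepted in a bounded
time interval, so this defines the processes for all times. Loops are
harmless, since $a_{ii}E^i_{s-}=0$ when $i$ is susceptible.

The relabelled data are independent of $(V,Q,R)$. We have thus built the
model of Section~\ref{sec:IBM}, started from these data. In that model, the
conditional law of $\eta^{(n)}$ given $(z_1,\dots,z_n)$ is invariant under
permutations of the $z_i$. Hence the relabelling preserves the law of
$\eta^{(n)}$, and it suffices to prove \eqref{eq:main} for this construction.

\subsection{Convergence of the reference population}\label{sec:reference}

\begin{lem}[Law of large numbers]\label{lem:ref}
For all $i$ and $t$, the pair $(\bar x_i,\bar E^i_t)$ has law $\eta_t$. The
path $\eta$ is continuous, and
$\sup_{t\le T}W(\bar\eta^{(n)}_t,\eta_t)\to0$ a.s.\ for every $T\ge0$.
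\end{lem}

\begin{proof}
Given $\bar x_i=x$, the process $\bar E^i$ is a two-state Markov chain. Its
probability $p(t)$ of being in state $1$ solves the linear equation:
\[
p'(t)=(1-p(t))\,\lambda(t,x)-\gamma(x)\,p(t),\qquad p(0)=u_0(x).
\]
So does $u(\cdot,x)$. Hence $p(t)=u(t,x)$, which is the first claim.

The probability that $\bar E^i$ jumps in a given interval of length $h$ is at
most $Ch$. Thus $W(\eta_t,\eta_{t+h})\le Ch$, and $\eta$ is continuous. Let
$J^{(n)}_k$ be the fraction of indices $i\le n$ such that $\bar E^i$ jumps
during $[kh,(k+1)h]$. For $t$ in this interval:
\[
W\big(\bar\eta^{(n)}_t,\eta_t\big)
\le J^{(n)}_k+W\big(\bar\eta^{(n)}_{kh},\eta_{kh}\big)+Ch .
\]
Finitely many such intervals cover $[0,T]$. The strong law of large numbers,
\ref{F:W} and \ref{F:V} give
$\limsup_n\sup_{t\le T}W(\bar\eta^{(n)}_t,\eta_t)\le2Ch$ a.s. Now let $h\to0$
along a sequence.
\end{proof}

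\subsection{Comparison of the two populations}\label{sec:comparison}

We measure the errors due to the matching and to the graph by:
\begin{align*}
\delta_n&=\frac1n\sum_i\E\Big[\rho(z_i,\bar z_i)
+\big|\gamma^{(n)}(x_i)-\gamma(\bar x_i)\big|\Big]
+\frac1{n^2}\sum_{i,j}\E\big|w^{(n)}(x_i,x_j)-w(\bar x_i,\bar x_j)\big|,\\
\varepsilon_n&=\sqrt{C\,\cI_n}+2C\,\cI_n .
\end{align*}

\begin{prop}[Coupling estimate]\label{prop:coupling}
Under Assumption~\ref{hyp:1}, we have $\delta_n\to0$ and, for every $T\ge0$:
\[
\E\Big[\sup_{t\le T}W\big(\eta^{(n)}_t,\bar\eta^{(n)}_t\big)\Big]
\le(1+T)\,\mathrm e^{CT}\Big(\delta_n+2\varepsilon_n+\frac C{\sqrt n}\Big).
\]
\end{prop}

Assumption~\ref{hyp:2} gives $\varepsilon_n\to0$. Since $W\le1$, the
proposition and Lemma~\ref{lem:ref} then yield \eqref{eq:main}. The last
assertion of Theorem~\ref{th:main} follows from \ref{F:W}, because locally
uniform convergence implies Skorokhod convergence. We prove the proposition
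in three steps.

\subsubsection*{Step 1: The matching error}

Let $(K,L)$ be a uniform pair of distinct indices in $\{1,\dots,n\}$,
independent of everything else. Both $\eta^{(n)}_0$ and $\bar\eta^{(n)}_0$
converge to $\eta_0$ in probability. By \eqref{eq:match} and \ref{F:W}:
\[
\E[\rho(z_K,\bar z_K)]=\E[\rho(z_L,\bar z_L)]
=\E\big[W\big(\eta^{(n)}_0,\bar\eta^{(n)}_0\big)\big]\longrightarrow0 .
\]
Moreover, $(\bar x_K,\bar x_L)$ has law $\mu^{\otimes2}$ for every $n$. By
Slutsky's lemma, $\xi_n=(x_K,x_L,\bar x_K,\bar x_L)$ converges in
distribution to $\xi=(\bar x_1,\bar x_2,\bar x_1,\bar x_2)$. The bounded
function:
\[
f(x,y,x',y')=|\gamma(x)-\gamma(x')|+|w(x,y)-w(x',y')|
\]
vanishes at $\xi$ and is a.s.\ continuous there. So $\E[f(\xi_n)]\to0$ by
\ref{F:M}. The terms $i=j$ of the double sum contribute at most $C/n$ to
$\delta_n$, whence:
\[
\delta_n\le\E[\rho(z_K,\bar z_K)]+\E[f(\xi_n)]
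+\|\gamma^{(n)}-\gamma\|_\infty+\|w^{(n)}-w\|_\infty+\frac Cn
\longrightarrow0 .
\]

\subsubsection*{Step 2: The graph error}

Let $\cG$ be the $\sigma$-field generated by the $z_i$, $\bar z_i$, $Q_i$ and
$R_i$. The reference population is $\cG$-measurable, and $V$ is independent
of $\cG$. Given $\cG$, the entries in any one row of $(a_{ij})$ are therefore
independent, and so are those in any one column. Their conditional means are:
\[
m_{ij}=\frac1n\,w^{(n)}(x_i,x_j)\le\frac Cn .
\]
We claim that, for all $\cG$-measurable $y_1,\dots,y_n$ in $[0,1]$:
\begin{equation}\label{eq:graph}
\frac1n\sum_i\E\Big|\sum_j(a_{ij}-m_{ij})\,y_j\Big|\le\varepsilon_n
\qquad\text{and}\qquad
\frac1n\sum_j\E\Big|\sum_i(a_{ij}-m_{ij})\Big|\le\varepsilon_n .
\end{equation}
Write $r_{ij}=w_I^{(n)}(x_i,x_j)$ and
$\kappa_i=\frac Cn\sum_j(r_{ij}\wedge1)$. As $a_{ij}\in\{0,r_{ij}\}$, we have:
\begin{align*}
\operatorname{Var}(a_{ij}\mid\cG)
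&\le m_{ij}\,r_{ij}\le\frac Cn\,(r_{ij}\wedge1)&&\text{if }r_{ij}\le1,\\
\E\big[\,|a_{ij}-m_{ij}|\bigm|\cG\big]
&\le2m_{ij}\le\frac{2C}n\,(r_{ij}\wedge1)&&\text{if }r_{ij}>1 .
\end{align*}
Split the sum over $j$ according to these two cases. Use the Cauchy--Schwarz
inequality and independence for the first part, and the triangle inequality
for the second. This gives:
\[
\E\Big[\,\Big|\sum_j(a_{ij}-m_{ij})\,y_j\Big|\Bigm|\cG\Big]
\le\sqrt{\kappa_i}+2\kappa_i .
\]
Since $\frac1n\sum_i\E[\kappa_i]=C\,\cI_n$, Jensen's inequality gives the
first bound in \eqref{eq:graph}. The same computation for the transposed
matrices, with $y\equiv1$, gives the second.

\subsubsection*{Step 3: Gr\"onwall's inequality}

Define the discrepancies:
\[
D^i_t=\sup_{s\le t}\rho\big((x_i,E^i_s),(\bar x_i,\bar E^i_s)\big)
\qquad\text{and}\qquad
\Delta(t)=\frac1n\sum_i\E[D^i_t].
\]
Then $|E^i_t-\bar E^i_t|\le D^i_t\le1$, and the expectation in
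Proposition~\ref{prop:coupling} is at most $\Delta(T)$.

Let $N^i_t$ count the atoms of $Q_i$ and $R_i$, up to time $t$, that are
accepted by exactly one of $E^i$ and $\bar E^i$. If $E^i_0=\bar E^i_0$ and
$N^i_t=0$, the two processes agree on $[0,t]$. Otherwise
$\rho(z_i,\bar z_i)+N^i_t\ge1$. In both cases,
$D^i_t\le\rho(z_i,\bar z_i)+N^i_t$.

The thresholds are predictable in the filtration that reveals $(z,\bar z,V)$
at time $0$ and the Poisson atoms as they occur. By the compensation formula,
$\E[N^i_t]$ is the expected area between the thresholds of the two processes.
Hence:
\begin{equation}\label{eq:D}
\E[D^i_t]\le\E[\rho(z_i,\bar z_i)]
+t\,\E\big|\gamma^{(n)}(x_i)-\gamma(\bar x_i)\big|
+\int_0^t\E\big|\Lambda^i_s-\lambda(s,\bar x_i)\big|\,ds .
\end{equation}
Fix $s$ and put
$h_{ij}=w(\bar x_i,\bar x_j)\,\bar E^j_s-\lambda(s,\bar x_i)$. Then:
\begin{align*}
\Lambda^i_s-\lambda(s,\bar x_i)
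={}&\sum_ja_{ij}\,(E^j_s-\bar E^j_s)+\sum_j(a_{ij}-m_{ij})\,\bar E^j_s\\
&+\frac1n\sum_j\big(w^{(n)}(x_i,x_j)-w(\bar x_i,\bar x_j)\big)\bar E^j_s
+\frac1n\sum_jh_{ij}.
\end{align*}
We bound $\frac1n\sum_i\E|\cdot|$ for each of the four terms.
\begin{enumerate}[(i)]
\item Since $0\le D^j_s\le1$ and $\sum_im_{ij}\le C$, we have, pathwise:
\begin{equation}\label{eq:key}
\sum_i\Big|\sum_ja_{ij}\,(E^j_s-\bar E^j_s)\Big|
\le\sum_jD^j_s\sum_ia_{ij}
\le C\sum_jD^j_s+\sum_j\Big|\sum_i(a_{ij}-m_{ij})\Big| .
\end{equation}
By the second bound in \eqref{eq:graph}, the first term contributes at most
$C\Delta(s)+\varepsilon_n$.

\item The second term contributes at most $\varepsilon_n$, by the first bound
in \eqref{eq:graph} with $y_j=\bar E^j_s$.

\item The third term contributes at most
$n^{-2}\sum_{i,j}\E|w^{(n)}(x_i,x_j)-w(\bar x_i,\bar x_j)|$, which is the
last part of $\delta_n$.

\item For $j\ne i$, Lemma~\ref{lem:ref} shows that $h_{ij}$ is centred given
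all the reference individuals other than $j$. If $j\ne k$, at least one of
$j,k$ differs from $i$, so that $\E[h_{ij}h_{ik}]=0$. As $|h_{ij}|\le C$, we
get $\E[(\sum_jh_{ij})^2]\le nC^2$. The fourth term thus contributes at most
$C/\sqrt n$.
\end{enumerate}
Averaging \eqref{eq:D} over $i$, we obtain for $t\le T$:
\[
\Delta(t)\le(1+T)\Big(\delta_n+2\varepsilon_n+\frac C{\sqrt n}\Big)
+C\int_0^t\Delta(s)\,ds .
\]
Since $\Delta\le1$, Gr\"onwall's lemma applies and proves
Proposition~\ref{prop:coupling}. \hfill$\Box$

\begin{rem}[Dependence between the epidemic and the graph]
The states $E^j_s$ depend on the graph, so they cannot play the role of $y_j$
in \eqref{eq:graph}. They appear only in the first of the four terms. There
the dependence is irrelevant, because \eqref{eq:key} holds pathwise.
\end{rem}

\subsection{Well-posedness of the limiting equation}\label{sec:ode}

Equation~\eqref{eq:u} reads $\partial_tu=F(u)$, where:
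\[
F(v)=(1-v)\int_\X w(\cdot,y)\,v(y)\,\mu(dy)-\gamma\,v .
\]
The map $F$ is Lipschitz on bounded subsets of $\mathcal L^\infty$, which
gives uniqueness. The map $v\mapsto F((v\vee0)\wedge1)$ is globally
Lipschitz. By the Picard--Lindel\"of theorem, the equation
$\partial_tu=F((u\vee0)\wedge1)$ has a solution on $\R_+$ starting from
$u_0$. For each $x$, this solution satisfies $\partial_tu(t,x)\ge0$ whenever
$u(t,x)\le0$, and $\partial_tu(t,x)\le0$ whenever $u(t,x)\ge1$. It therefore
stays in $[0,1]$ and solves \eqref{eq:u}. The proof of Theorem~\ref{th:main}
is complete. \hfill$\Box$

\section{Summary}\label{sec:summary}

The theorem of \cite{DFG} has been reduced to the law of large numbers for
i.i.d.\ two-state chains. The tools are classical, and the contribution is a
way of combining them that covers the full hypotheses. Convergence of the
initial data and almost everywhere continuity are used only in Step~1. The
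law of the graph is used only in Step~2, through independence within a row or
a column, so the proof applies unchanged to directed graphs. The argument
needs no tightness criterion, no identification of limit points, no
intermediate epidemic on the complete graph and no branching process.

Our graph error is of order $\sqrt{\cI_n}$. The auxiliary Proposition~3.6 of
\cite{DFG} gives the smaller order $\cI_n$ for a different comparison, with
an epidemic on the complete graph. We do not recover that estimate, which is
not part of the theorem.

\end{document}
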